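\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof }}
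\newcommand{\qed}{\hfill$\square$\medskip}

\title{Classification and Quasigraded Structure\\ of Automorphic Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify automorphic Lie algebras with finite reduction groups up to isomorphism. The simple Lie algebra, the Riemann surface and the set of poles are arbitrary, and the automorphisms may be inner, outer or dependent on the spectral parameter. Each algebra has an explicit normal form, which is determined by a covering of degree at most six and by the supports of the Kac coordinates at the fixed points of the group. These data are a complete invariant. On the Riemann sphere every algebra with two orbits of poles has a quasigraded basis of width two. This bound is sharp, and a factorisation into two subalgebras need not exist.
\end{abstract}

\section{Introduction}

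This paper solves the normal form problem and the isomorphism problem for automorphic Lie algebras with finite reduction groups. Such an algebra consists of the meromorphic functions on a compact Riemann surface, with values in a simple Lie algebra $\g$ and poles in a set $\Gamma$, that are invariant under a finite group $G$ acting on both the surface and $\g$. Lombardo and Mikhailov \cite{LM} introduced these algebras and computed them for dihedral groups with $\g=sl(2,\C)$ and $sl(3,\C)$. In each case they found a quasigraded basis and a factorisation of the algebra, or of a large subalgebra, into two subalgebras.

We show that the algebra retains very little of $G$. The stabiliser of a point acts on $\g$ by an automorphism of finite order, which is described by its Kac coordinates. What matters is only \emph{which} of these coordinates vanish. This information, together with the quotient of the punctured surface by the elements of $G$ that act by inner automorphisms, will be called the \emph{symbol}. The symbol gives a normal form (Theorem \ref{normal}), and two algebras are isomorphic if and only if their symbols are equivalent (Theorem \ref{class}). Proposition \ref{real} says which symbols occur. For two orbits of poles on the sphere we prove that there is always a quasigraded basis of width two (Theorem \ref{width}). An icosahedral algebra based on $sp(8,\C)$ shows that this cannot be improved, and that the factorisation observed in \cite{LM} fails in general (Theorem \ref{sharp}).

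The second section contains the definitions and the local theory. In the third section we construct the normal form, prove the classification and work out examples. The fourth section deals with quasigraded structures. A computation needed for the twisted example of \cite{LM} is placed in the Appendix.

The subject comes from reductions of Lax pairs \cite{M}, and its classification programme has so far advanced family by family. On the sphere, the case of $sl(2,\C)$ was treated in \cite{LS,KLS1,BM}, and that of $sl(N,\C)$ with irreducible representations and a degenerate orbit of poles in \cite{KLS2}. The existence of a Chevalley normal form in general was conjectured in \cite[\S5.2.1]{K1}. The most general result on the sphere known to us is due to Knibbeler \cite{K2}. He constructs the normal form for any $\g$ when there is one orbit of poles and the action factors through $SL(2,\C)$. He deduces a sufficient condition for isomorphism and leaves the converse open. On tori there are results for $sl(2,\C)$ \cite{KLO} and for $\mathbb D_2$ acting by translations \cite{LO}. Our theorems need none of these restrictions, and they settle the converse.

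The methods of Sections 2 and 3 have well known sources. The local structure was described by Kac coordinates in \cite{DKL}. The link between equivariant bundles and parahoric group schemes is developed in \cite{BS,DH,PR}, and forms of $\g$ without degenerate points are classified by coverings in \cite{CGP}. Proposition \ref{local} is a Lie algebra version of a standard fact of Bruhat--Tits theory, and Lemma \ref{approx} is a strong approximation argument in the manner of Harder \cite{Ha}. We prove both in the form in which we use them.

\section{Automorphisms}

\subsection{Reduction groups and automorphic Lie algebras}

Let $\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$ be a simple complex Lie algebra with a fixed Chevalley basis $h_k,e_\alpha$. We have $\Aut\g=\Int\rtimes\Out$, where $\Int$ is the algebraic group of inner automorphisms and $\Out$ is the group of diagram automorphisms. Points of $\Int$ over a field of functions or series are called \emph{gauge transformations}.

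Let $G$ be a finite group of automorphisms of a compact connected Riemann surface, let $\Gamma$ be a non-empty finite union of orbits, and let $X$ be the complement of $\Gamma$. Denote by $\cR(\Gamma)$ the ring of meromorphic functions with poles only in $\Gamma$. Suppose that $G$ acts on $\g\otimes\cR(\Gamma)$ by
\begin{equation}\label{action}
(ga)(gx)=\psi_g(x)\,a(x),\qquad \psi_{gg'}(x)=\psi_g(g'x)\psi_{g'}(x),
\end{equation}
where the maps $\psi_g:X\to\Aut\g$ have matrix entries in $\cR(\Gamma)$.

\begin{df}
The group $G$ with the action (\ref{action}) is a \emph{reduction group}. It is \emph{constant} if the $\psi_g$ do not depend on $x$, and \emph{twisted} otherwise. The algebra of invariants $\cA=\cA_G(\Gamma)$ is the \emph{automorphic Lie algebra}.
\end{df}

The ring $R=\cR(\Gamma)^G$ of automorphic functions is the coordinate ring of the smooth affine curve $Y=X/G$. Let $K$ be its field of fractions. By Galois descent, $\cA\otimes_RK=(\g\otimes\C(X))^G$ is a $K$-form of $\g$, and $\cA$ is a lattice in it, that is, a finitely generated $R$-submodule of full rank. A subscript $y\in Y$ will denote completion at $y$. A lattice is determined by its completions.

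\begin{lemma}\label{centroid}
An isomorphism $\cA\to\cA'$ of complex Lie algebras is semilinear with respect to an isomorphism $R\to R'$ of $\C$-algebras.
\end{lemma}

\pf It suffices to show that $R$ is the centroid of $\cA$, the ring of $\C$-linear maps $\chi$ with $\chi[a,b]=[\chi a,b]$. For such a map and $f\in R$ we have $[\chi(fa),b]=\chi[a,fb]=[f\chi a,b]$. The centre of $\cA$ is zero, so $\chi$ is $R$-linear. The adjoint representation of $\cA\otimes_RK$ is absolutely irreducible, so $\chi$ is a scalar in $K$. It preserves a lattice, hence lies in $R$. \qed

Semisimple $\g$ gives nothing new. The algebra is then a direct sum, over the $G$-orbits of simple ideals, of the automorphic algebras defined by one ideal and its stabiliser. The summands are cut out by the minimal idempotents of the centroid, so every isomorphism respects them.

\subsection{Automorphisms of finite order. Types and symbols}

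We recall Kac's classification; see \cite[Ch.~8]{Kac} and, for conjugacy under $\Int$, \cite[\S\S2,3]{Re}. Let $\mu\in\Out$ have order $r$. For $\alpha\in(\h^\mu)^*$ and $j\in\frac1r\Z$ let $\g_{\alpha,j}$ be the subspace of $\h^\mu$-weight $\alpha$ on which $\mu=e^{2\pi ij}$. The centraliser of $\h^\mu$ is $\h$. The functions $\alpha+j$ on $\h^\mu_{\mathbb R}$ with $\alpha\ne0$ and $\g_{\alpha,j}\neq0$ are the \emph{affine roots}. Each is an integer combination, with coefficients of one sign, of the simple affine roots $\alpha_0,\dots,\alpha_l$. These satisfy $\sum\mathsf a_k\alpha_k=1/r$, where $\mathsf a_k$ are the marks of the affine Dynkin diagram, and the inequalities $\alpha_k\ge0$ define a simplex $C_\mu$. For a rational point $\xi\in C_\mu$ put
\[
\theta_\xi=\mu\exp(2\pi i\ad\xi),\qquad \supp\xi=\{k\mid\alpha_k(\xi)>0\}.
\]
\emph{Every automorphism of finite order in $\mu\Int$ is conjugate under $\Int$ to some $\theta_\xi$. Two points give conjugate automorphisms if and only if they lie in one orbit of a finite group $\Omega_\mu$ of symmetries of $C_\mu$, which permutes the $\alpha_k$.} The group $\Omega_1$ is the fundamental group of $\Int$. If $\theta_\xi$ has order $m$, the integers $m\alpha_k(\xi)$ are its Kac coordinates.

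\begin{df}
The \emph{type} of an automorphism conjugate to $\theta_\xi$ is the pair formed by $\mu$ and the $\Omega_\mu$-orbit of the set $\supp\xi$.
\end{df}

There are finitely many types, and $\Out$ acts on them by conjugation.

We return to a reduction group. The stabiliser of $x\in X$ is cyclic, of order $m_x$. Let $g_x$ be the generator that rotates the tangent line by $e^{2\pi i/m_x}$, and put $\theta_x=\psi_{g_x}(x)$. Then $\theta_x^{m_x}=1$ and
\begin{equation}\label{conj}
\theta_{gx}=\psi_g(x)\theta_x\psi_g(x)^{-1}.
\end{equation}
Since $X$ is connected, the class $\mu_g\in\Out$ of $\psi_g(x)$ does not depend on $x$, and $g\mapsto\mu_g$ is a homomorphism. Let $\Delta$ be its image and $G_0$ its kernel. The group $\Delta$ has order at most six and acts faithfully on $Z=X/G_0$, with quotient $Y$. By (\ref{conj}), the type of $\theta_x$ depends only on the image $z\in Z$ of $x$. We denote it by $\tau(z)$. It satisfies $\tau(\delta z)=\delta\tau(z)$ for $\delta\in\Delta$.

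\begin{df}
The triple $(Z,\Delta,\tau)$ is the \emph{symbol} of $\cA$. Two symbols are \emph{equivalent} if there are $\varepsilon\in\Out$ and an isomorphism of algebraic curves $\kappa:Z\to Z'$ such that
\[
\Delta'=\varepsilon\Delta\varepsilon^{-1},\qquad
\kappa(\delta z)=\varepsilon\delta\varepsilon^{-1}\kappa(z),\qquad
\tau'(\kappa(z))=\varepsilon\tau(z)
\]
for all $\delta\in\Delta$ and $z\in Z$.
\end{df}

If all $\psi_g$ are inner, the symbol is just the curve $Y$ with finitely many points marked by types.

\subsection{Lie algebras over rings of formal series}

For $\theta\in\Aut\g$ of finite order $m$ let $L(\theta)$ be the Lie algebra of formal Laurent series $\sum a_jt^j$ with $j\in\frac1m\Z$ and $\theta a_j=e^{2\pi ij}a_j$. Let $L^+(\theta)$ be the subalgebra of series with $j\ge0$. In this subsection gauge transformations are taken over the field of Puiseux series in $t$. For rational $\xi\in\h$, the gauge transformation $t^\xi$ fixes $\h$ and multiplies $e_\alpha$ by $t^{\alpha(\xi)}$. If $\xi\in C_\mu$, then $t^\xi L(\mu)=L(\theta_\xi)$, and we set
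\[
P_\xi=t^{-\xi}L^+(\theta_\xi)=\prod_{\alpha(\xi)+j\ge0}\g_{\alpha,j}\,t^j\ \subset L(\mu).
\]
The sign of an affine root at $\xi$ depends only on $\supp\xi$. Hence so does $P_\xi$.

\begin{lemma}\label{lin}
Let $x\in X$ lie over $y\in Y$ and let $t$ be a local parameter at $y$. Then $\cA_y=kL^+(\theta_x)$ for some gauge transformation $k$.
\end{lemma}

\pf The function $w=t^{1/m_x}$ is a formal parameter at $x$, and $\cA_y$ is the algebra of invariants of the stabiliser $G_x$ in $\g[[w]]$. Let $\Psi_g$ be the action of $g\in G_x$, and let $\Psi^0_g$ be the action obtained by replacing $\psi_g$ with its value at $x$. The invariants of $\Psi^0$ form $L^+(\theta_x)$. Suppose that the two actions agree modulo $w^d$, which is true for $d=1$. Then $\Psi_g(\Psi_g^0)^{-1}\equiv1+\ad c_g$ modulo $w^{d+1}$, where $c$ is a cocycle of the finite group $G_x$ in the vector space $w^d\g$. It is a coboundary, so after conjugation by some $\exp\ad b$, $b\in w^d\g$, the actions agree modulo $w^{d+1}$. The product of these transformations converges in $\Int(\C[[w]])$. \qed

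\begin{prop}\label{local}
Let $\xi,\xi'\in C_\mu$ be rational. A gauge transformation $u$ with $uP_\xi=P_{\xi'}$ exists if and only if $\theta_\xi$ and $\theta_{\xi'}$ have the same type.
\end{prop}

\pf If the types agree, there are $\eta\in C_\mu$ with $\supp\eta=\supp\xi'$ and $c\in\Int(\C)$ with $\theta_\eta=c\theta_\xi c^{-1}$. Then $t^{-\eta}c\,t^\xi$ maps $P_\xi$ onto $P_\eta=P_{\xi'}$.

Conversely, let $uP_\xi=P$, where $P=P_{\xi'}$. Then $u$ preserves $L(\mu)$. For $\eta\in\h^\mu$ put $D_\eta=t\frac d{dt}+\ad\eta$. This derivation acts on $\g_{\alpha,j}t^j$ by the scalar $\alpha(\eta)+j$. We use the eigenvalues of $D_{\xi'}$ as degrees and write $P=\mathfrak l\oplus P^+$, where $\mathfrak l$ has degree zero and $P^+$ is the ideal of positive degree. The algebra $\mathfrak l\cong\g^{\theta_{\xi'}}$ is reductive, with Cartan subalgebra $\h^\mu$.

The derivation $D=uD_\xi u^{-1}$ preserves $P$ and is diagonalisable on every quotient $P/t^NP$. The difference $D-D_{\xi'}$ is linear over $\C((t))$, so it equals $\ad b$ with $b\in L(\mu)$ and $[b,P]\subset P$. We claim that $b\in P$. Bracketing with $\h^\mu$ shows this for the components of non-zero weight. The remaining component takes values in $\h$ and normalises the lattice $P$. Its eigenvalues are therefore integral over $\C[[t]]$, so it too lies in $P$.

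Write $b=b_0+b_+$ with $b_0\in\mathfrak l$ and $b_+\in P^+$. On $P/P^+=\mathfrak l$ the derivation $D$ acts as $\ad b_0$, so $b_0$ lies in a Cartan subalgebra of $\mathfrak l$. Composing $u$ with exponentials of root vectors of $\mathfrak l$, we may assume that $b_0\in\h^\mu$. Then $D=D_\eta+\ad b_+$ with $\eta=\xi'+b_0$.

If $v\in P^+$ is homogeneous, replacing $u$ by $\exp(\ad v)u$ changes $b_+$ by $-D_\eta v$ plus terms of higher degree. Since $D_\eta$ is diagonalisable in each degree, a convergent sequence of such changes achieves $D_\eta b_+=0$. Now $D$ and $D_\eta$ commute. On each $P/t^NP$ their difference $\ad b_+$ is both diagonalisable and nilpotent. Hence $b_+=0$ and $uD_\xi u^{-1}=D_\eta$.

Comparing eigenvalues, we see that $\eta$ is rational. Comparing the parts with non-negative eigenvalues, we get $P_\eta=uP_\xi=P_{\xi'}$. So every affine root has the same sign at $\eta$ and at $\xi'$, which means that $\eta\in C_\mu$ and $\supp\eta=\supp\xi'$. Finally, $c=t^\eta u\,t^{-\xi}$ commutes with $t\frac d{dt}$ and is therefore constant. It maps $L(\theta_\xi)$ onto $L(\theta_\eta)$, so $c\theta_\xi c^{-1}=\theta_\eta$. Thus $\theta_\xi$ and $\theta_{\xi'}$ have the same type. \qed

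\section{Explicit construction and classification}

\subsection{The normal form}

Let $(Z,\Delta,\tau)$ be the symbol of $\cA$. The stabiliser of $z\in Z$ in $\Delta$ has some order $r_z$. It is generated by the diagram automorphism $\mu_z$ occurring in $\tau(z)$, which rotates the tangent line by $e^{2\pi i/r_z}$. Choose \emph{any} rational points $\xi_z\in C_{\mu_z}$ representing the types $\tau(z)$, such that $\xi_{\delta z}=\delta\xi_z$ and $\xi_z=0$ for almost all $z$. Define
\begin{equation}\label{model}
\begin{gathered}
\cM=\Big(\h\otimes\cO(Z)\ \oplus\ \bigoplus_\alpha e_\alpha\otimes I_\alpha\Big)^\Delta,\\
I_\alpha=\{f\in\C(Z)\mid\ord_zf\ge-r_z\alpha(\xi_z)\ \text{ for all }z\in Z\}.
\end{gathered}
\end{equation}
Here $\cO(Z)$ is the coordinate ring, $\alpha$ runs over the roots of $\g$, and invariance means $a(\delta z)=\delta a(z)$. The algebra $\cM$ is a lattice in $L=(\g\otimes\C(Z))^\Delta$. Expansion at a point $z$ over $y$ gives $L_y=L(\mu_z)$ and $\cM_y=P_{\xi_z}$.

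Let $\Int_L$ be the adjoint group of $L$, defined over $K$. A gauge transformation that preserves $L_y$ belongs to $\Int_L(K_y)$. Since $\Delta$ preserves $\h$ and $\mathfrak n_\pm$, they define subalgebras $L^0$ and $L^\pm$ of $L$. These correspond to a maximal torus $T$ and unipotent subgroups $U^\pm$ of $\Int_L$.

We use two theorems of Steinberg. First, the Galois cohomology $H^1$ of a connected linear algebraic group over the function field of a complex curve is trivial \cite[Theorem 1.9]{St1}. Second, the group of $K_y$-points of the simply connected cover of $\Int_L$ is generated by $U^+(K_y)$ and $U^-(K_y)$ \cite[Lemma 64]{St2}.

\begin{lemma}\label{approx}
Let $u_y\in\Int_L(K_y)$ be given for all $y\in Y$, with $u_y=1$ for almost all $y$. Then there is $v\in\Int_L(K)$ such that $v\cM_y=u_y\cM_y$ for every $y$.
\end{lemma}

\pf Let $E_y$ be the group generated by the elements $\exp\ad b$ with $b\in L^\pm_y$. It is normalised by $T(K_y)$. The big cell $U^-TU^+$ is open and $U^-(K_y)$ is Zariski dense in $U^-$. Therefore some element of $u_yU^-(K_y)$ lies in the big cell, and $u_y\in E_ys_y$ with $s_y\in T(K_y)$. We take $s_y=1$ when $u_y=1$.

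Let $N$ be the order of the centre of the simply connected cover. The $N$-th power map of $T$ factors through the covering torus. By Steinberg's second theorem, $E_y$ therefore contains all $N$-th powers in $T(K_y)$.

The group $\Delta$ permutes the simple roots, which form a basis of the characters of $T$. Hence $T(K)=\prod_k\C(Y_k)^*$, where $k$ runs over representatives of the orbits of simple roots and $Y_k$ is the quotient of $Z$ by the stabiliser of the $k$-th root. The orders of the components of the $s_y$ define a divisor on each $Y_k$. The divisor class group of an affine complex curve is a quotient of a Jacobian, so it is divisible. These divisors are thus principal modulo $N$. A Laurent series whose order is divisible by $N$ is an $N$-th power. We obtain $s\in T(K)$ such that $s_ys^{-1}$ is an $N$-th power for every $y$. Thus $u_y=e_ys$ with $e_y\in E_y$.

Put $\cN=s\cM$. Let $\Sigma$ be a finite set outside which $u_y=1$ and $\cN_y=\cM_y$. For $y\in\Sigma$ write
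\[
e_y=\exp(\ad b_{1,y})\cdots\exp(\ad b_{q,y}),
\]
with a common $q$ and with the $b_{j,y}$ alternately in $L_y^+$ and $L_y^-$. By the Chinese remainder theorem there are $b_j\in L^\pm$ that are arbitrarily close to $b_{j,y}$ for $y\in\Sigma$ and belong to $\cN_y$ for $y\notin\Sigma$. Let $e=\exp(\ad b_1)\cdots\exp(\ad b_q)$. The stabiliser of a lattice is open, so $e\cN_y=e_y\cN_y=u_y\cM_y$ for $y\in\Sigma$. For $y\notin\Sigma$ we have $e\cN_y=\cN_y=u_y\cM_y$, because $\cN_y$ is a subalgebra. Take $v=es$. \qed

\begin{theorem}\label{normal}
Every automorphic Lie algebra $\cA$ is mapped onto the algebra (\ref{model}) by a gauge transformation in $\Int(\C(X))$. In particular, $\cA\cong\cM$ as Lie algebras over $R$.
\end{theorem}

\pf Let $\Psi_g$ be the action (\ref{action}) on $\g\otimes\C(X)$, and let $M_g$ be the action obtained by replacing $\psi_g$ with $\mu_g$. The invariants of $M$ form $L$. The elements $\Psi_gM_g^{-1}$ form a Galois cocycle with values in $\Int_L(\C(X))$. By Steinberg's first theorem there is $u\in\Int(\C(X))$ with
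\begin{equation}\label{gauge}
u\Psi_gu^{-1}=M_g\qquad(g\in G).
\end{equation}
Then $u\cA$ is a lattice in $L$, and $u\cA_y=\cM_y$ for almost all $y$.

For any $y$, choose $x$ over $y$ and let $z$ be its image in $Z$. Write $\theta_x=c\theta_\xi c^{-1}$ with $c\in\Int(\C)$. Lemma \ref{lin} gives $u\cA_y=ukc\,t^\xi P_\xi$. By Proposition \ref{local}, $P_\xi$ is the image of $P_{\xi_z}=\cM_y$ under a gauge transformation. So $u\cA_y=u_y\cM_y$ for a gauge transformation $u_y$. Both lattices span $L_y$, hence $u_y\in\Int_L(K_y)$. Lemma \ref{approx} now gives $v$ with $u\cA=v\cM$. \qed

On the sphere the ideals $I_\alpha$ are principal, and the structure constants can be read off. In the outer case one still has to average over $\Delta$. In the inner case we obtain the Chevalley normal form conjectured in \cite{K1}, with cocycles of the kind studied in \cite{KLS3,K2}.

\begin{cor}\label{chev}
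Let the surface be $\cp$ and let all $\psi_g$ be inner. Let $J$ be a primitive automorphic function with poles on an orbit in $\Gamma$. Let $c_1,\dots,c_s$, $s\le3$, be its values on the degenerate orbits outside $\Gamma$, and let $\xi_1,\dots,\xi_s\in C_1$ represent their types. Then $\cA$ has an $R$-basis $h_k,E_\alpha$ with $[h_k,h_{k'}]=0$, $[h_k,E_\alpha]=\alpha(h_k)E_\alpha$ and
\[
[E_\alpha,E_\beta]=N_{\alpha\beta}\prod_i(J-c_i)^{\omega_i(\alpha,\beta)}E_{\alpha+\beta},\qquad
[E_\alpha,E_{-\alpha}]=\prod_i(J-c_i)^{\omega_i(\alpha,-\alpha)}h_\alpha .
\]
Here $N_{\alpha\beta}$ are the structure constants of $\g$, $h_\alpha=[e_\alpha,e_{-\alpha}]$, and
\[
\omega_i(\alpha,\beta)=\lfloor\alpha(\xi_i)+\beta(\xi_i)\rfloor-\lfloor\alpha(\xi_i)\rfloor-\lfloor\beta(\xi_i)\rfloor\in\{0,1\}.
\]
\end{cor}

\pf In (\ref{model}) take $E_\alpha=e_\alpha\prod_i(J-c_i)^{-\lfloor\alpha(\xi_i)\rfloor}$. \qed

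\subsection{The classification}

\begin{theorem}\label{class}
Two automorphic Lie algebras, based on simple Lie algebras $\g$ and $\g'$, are isomorphic as complex Lie algebras if and only if $\g\cong\g'$ and their symbols are equivalent.
\end{theorem}

\pf By Theorem \ref{normal} we may work with the normal forms $\cM$ and $\cM'$. An equivalence $(\kappa,\varepsilon)$ carries a choice of the points $\xi_z$ for one symbol to a choice for the other. The map $a\mapsto\varepsilon\circ a\circ\kappa^{-1}$ is then an isomorphism of the normal forms.

Conversely, let $\phi:\cM\to\cM'$ be an isomorphism. By Lemma \ref{centroid} we may identify $R$ with $R'$ so that $\phi$ is $R$-linear. Embed $\C(Z)$ and $\C(Z')$ in an algebraic closure $\bar K$ of $K$. This gives surjections $\rho,\rho'$ of the Galois group of $\bar K/K$ onto $\Delta,\Delta'$. The algebra $L$ is the fixed set of the operators $\rho(\sigma)\otimes\sigma$ on $\g\otimes\bar K$, and similarly for $L'$.

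The map $\phi$ extends to an isomorphism $\g\otimes\bar K\to\g'\otimes\bar K$. So we may take $\g'=\g$ and write $\phi=u\varepsilon$ with $u\in\Int(\bar K)$ and $\varepsilon\in\Out$. Since $\phi$ intertwines the two Galois actions, $\rho'(\sigma)\sigma(\phi)=\phi\rho(\sigma)$. Projecting to $\Out$ gives $\rho'=\varepsilon\rho\varepsilon^{-1}$. In particular $\rho$ and $\rho'$ have the same kernel, so $\C(Z)=\C(Z')$. Both curves are the normalisation of $Y$ in this field. We obtain an isomorphism $\kappa:Z\to Z'$ with $\kappa(\delta z)=\varepsilon\delta\varepsilon^{-1}\kappa(z)$.

After transporting $\cM$ by $(\kappa,\varepsilon)$ we have $L=L'$ and $\phi\in\Int_L(K)$. Then $\phi P_{\xi_z}=P_{\xi'_z}$ for all $z$, and $\tau=\tau'$ by Proposition \ref{local}. \qed

The proof also shows that $L$ is split only if $\Delta$ is trivial. So the hypothesis of Corollary \ref{chev} that the automorphisms be inner is necessary.

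It remains to say which symbols occur. If twisted groups are admitted, the obvious conditions are sufficient.

\begin{prop}\label{real}
Fix $X$, $G$ and a homomorphism $G\to\Out$, $g\mapsto\mu_g$. For one point $x$ of each degenerate orbit in $X$, fix $\vartheta_x\in\mu_{g_x}\Int$ with $\vartheta_x^{m_x}=1$. Then there is an action (\ref{action}) with outer classes $\mu_g$ for which every $\theta_x$ is conjugate to $\vartheta_x$ under $\Int$.
\end{prop}

\pf Let $\vartheta_x$ be conjugate to $\theta_{\xi_x}$. Put $\xi_{gx}=\mu_g\xi_x$, and put $\xi_x=0$ on generic orbits. The numbers $m_x\alpha(\xi_x)$ are integers, since $\theta_{\xi_x}^{m_x}=1$. Consider the $\cR(\Gamma)$-lattice in $\g\otimes\C(X)$ whose completion at each $x$ is $w^{-m_x\xi_x}\g[[w]]$, where $w$ is a local parameter. It is stable under the action $M_g$. By Lemma \ref{approx}, applied with $Z=X$ and $\Delta=1$, it equals $v(\g\otimes\cR(\Gamma))$ for some $v\in\Int(\C(X))$. Hence $\psi_g(x)=v(gx)^{-1}\mu_gv(x)$ is regular on $X$ and satisfies (\ref{action}). Near $x$ we have $v=w^{-m_x\xi_x}k(w)$ with $k\in\Int(\C[[w]])$. Therefore $\theta_x=k(0)^{-1}\theta_{\xi_x}k(0)$. \qed

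\subsection{Examples with constant reduction groups}

{\em The algebra $sl(2,\C)$.} There are two types, the trivial and the non-trivial one. In any genus, the curve $Y$ together with the finite set of points where $\theta_x\ne1$ is a complete invariant.

\medskip
{\em The algebras $sl(N,\C)$.} The type of the inner automorphism $a\mapsto QaQ^{-1}$ is the cyclic sequence of multiplicities of the eigenvalues of $Q$, read anticlockwise. The non-trivial element of $\Out$ reverses this sequence. For instance, let $\Z_4$ act on $\cp$ by $\lambda\mapsto i\lambda$, with poles at $\infty$. The actions on $sl(6,\C)$ with multiplicities $(1,1,2,2)$ and $(1,2,1,2)$ give non-isomorphic algebras, although their fixed subalgebras $\g^{\theta_x}$ are isomorphic at every point.

The groups $\mathbb D_2^A$ and $\mathbb D_3^A$ of \cite[\S3.2]{LM} are treated there as giving different algebras. With poles at $\{0,\infty\}$, both have $Y=\C$ and two marked points of type $(1,2)$. The two algebras are therefore isomorphic as abstract Lie algebras. The same holds for $\mathbb D_2^B$ and $\mathbb D_3^B$, since all outer involutions of $sl(3,\C)$ are conjugate.

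\medskip
{\em The principal action.} Let $G\subset PSL(2,\C)$ act on $\g$ through the principal homomorphism $PSL(2,\C)\to\Int$, and let $\mathsf h$ be the Coxeter number of $\g$. Here the converse question of \cite{K2} has a purely numerical answer.

\begin{prop}
Two algebras defined by the principal action on $\g$ are isomorphic if and only if some isomorphism $Y\to Y'$ preserves the function $\min(m_x,\mathsf h)$.
\end{prop}

\pf The automorphism $\theta_x$ is conjugate to $\exp(2\pi i\ad\rho^\vee/m)$, where $m=m_x$ and $\rho^\vee$ takes the value $1$ on all simple roots. Its type is fixed by $\Out$. For $m\ge\mathsf h$ the point $\rho^\vee/m$ is interior to $C_1$, so the type does not depend on $m$. It remains to show that the type determines $m$ when $2\le m\le\mathsf h$, and is then non-trivial.

Choose a root $\beta$ of height $m-1$. The $l+1$ affine roots $\alpha_1,\dots,\alpha_l,1-\beta$ are linearly independent functions, all equal to $1/m$ at $\rho^\vee/m$. Move this point to $\xi\in C_1$ by the affine Weyl group. The numbers $s_k=m\alpha_k(\xi)$ are non-negative integers. An affine root equal to $1/m$ at $\xi$ cannot involve an $\alpha_k$ with $s_k\ge2$. There are $l+1$ independent such roots, so all $s_k$ are $0$ or $1$ (compare \cite{RLYG}). Therefore $m=\sum_{k\in\supp\xi}\mathsf a_k$. This sum depends only on the type, and it equals $1$ for the trivial type. \qed

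For example, take the tetrahedral, octahedral and icosahedral groups, with poles on the orbit of order two. The three algebras are pairwise non-isomorphic exactly when $\mathsf h\ge5$.

\subsection{An example with twisted automorphisms}\label{tw}

The algebra $sl_{\mathbb D_3^\lambda}(3,\C;0)$ of \cite[\S3.3]{LM} consists of the traceless Laurent polynomial matrices satisfying
\[
a(\omega\lambda)=Qa(\lambda)Q^{-1},\qquad B(\lambda)a(\lambda)+a^{tr}(\lambda^{-1})B(\lambda)=0,
\]
where $\omega=e^{2\pi i/3}$, $Q=\diag(\omega,\omega^2,1)$ and
\[
B(\lambda)=\begin{pmatrix}0&\lambda^{-1}&-\lambda\\-\lambda&0&\lambda^{-1}\\ \lambda^{-1}&-\lambda&0\end{pmatrix}.
\]
The matrix $B$ degenerates where $\lambda^6=1$, so this action is not regular on $X=\C^*$. However, the proof of Theorem \ref{normal} needs regularity only for the conclusion of Lemma \ref{lin}. In the Appendix we verify that conclusion at $\lambda=\pm1$, with an outer automorphism $\theta$ of order \emph{four} in place of $\theta_x$. The algebra therefore has the normal form (\ref{model}) in which $Z=\C^*$, the group $\Delta=\Z_2$ acts by inversion, and both fixed points have the type of $\theta$.

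Now consider the constant reduction $a(i\lambda)=\theta a(\lambda)$, with poles at $\lambda^4=1$. The curve $Z$ is again $\C^*$, with coordinate $(\lambda^2+1)/(\lambda^2-1)$, and $\Delta$ acts by inversion. The local automorphisms at $0$ and $\infty$ are $\theta$ and $\theta^{-1}$. By Kac's classification, all outer automorphisms of $sl(3,\C)$ of order four are conjugate. So the symbols agree, and \emph{the twisted algebra $sl_{\mathbb D_3^\lambda}(3,\C;0)$ is isomorphic to an automorphic Lie algebra with the constant reduction group $\Z_4$}. It is remarked in \cite{LM} that no $\lambda$-independent group corresponds to this algebra. That remark can thus refer only to its particular matrix realisation.

\section{Quasigraded structure}

In this section the surface is $\cp$ and $\Gamma=G(\gamma_1)\cup G(\gamma_2)$ consists of two orbits. Let $J$ be a primitive automorphic function with poles on the first orbit and zeros on the second. Then $R=\C[J,J^{-1}]$. We write $L=\cA\otimes_RK$ and $n=\dim\g$.

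\begin{df}
A \emph{periodic quasigraded structure of width $p$} on $\cA$ is a decomposition
\[
\cA=\bigoplus_{k\in\Z}J^kV,\qquad[V,V]\subset V+JV+\dots+J^pV.
\]
\end{df}

Negative powers of $J$ in the second relation can always be removed by shifting $V$. The quasigraded structures of \cite{LM} are all of this kind. A structure of width one splits $\cA$ into the two subalgebras $k\ge0$ and $k<0$.

\subsection{The general bound}

\begin{theorem}\label{width}
For every simple $\g$, every reduction group on $\cp$, constant or twisted, and every pair of orbits, $\cA$ has a periodic quasigraded structure of width two.
\end{theorem}

\pf Call an \emph{extension} of $\cA$ a locally free sheaf of Lie algebras $\cE\subset L$ on the $J$-sphere whose sections over $\C^*$ form $\cA$. As a vector bundle, $\cE\cong\bigoplus\cO(d_i)$. Thus $\cE$ has a basis $v_i$ over $\C$ such that $J^{d_i}v_i$ is a basis at $\infty$. The coefficient of $v_k$ in $[v_i,v_j]$ is then a polynomial in $J$ of degree at most $d_k-d_i-d_j$. It is enough to find an extension with all $d_i\in\{-1,0\}$. We write $\cE(k)$ for the twist of $\cE$ by $k$ times the point $\infty$.

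\medskip
\emph{Step 1: there is an extension with $H^1(\cE)=0$, that is, with all $d_i\ge-1$.}
Consider the $G$-stable sheaves of Lie algebras $\cV\subset\g\otimes\C(\lambda)$ on the $\lambda$-sphere that are locally isomorphic to $\g\otimes\cO$ and equal to it on $X$. They exist: at the points of $\Gamma$ take the stalks of $u^{-1}(\g\otimes\cO)$, with $u$ as in (\ref{gauge}). Each gives an extension $\cE=(J_*\cV)^G$ with $H^i(\cE)=H^i(\cV)^G$. Choose $\cV$ so that $\dim H^0(\cE)$ is minimal.

Let $\cB$ be the space of sections of $\cE$ over $\C$, and let $\Lambda$ be its stalk at $\infty$. Then $H^0(\cE)=\cB\cap\Lambda$ and $H^1(\cE)=L/(\cB+\Lambda)$. Take a nilpotent $b\in L$ and $s\in\C$. Applying $\exp(-s\ad b)$ to the stalks of $\cV$ on $G(\gamma_1)$ gives another sheaf of the same kind. For $N$ large and independent of $s$, its space of invariant sections is the kernel of
\[
d_s:\cB\cap J^N\Lambda\to L/\Lambda,\qquad a\mapsto\exp(s\ad b)a.
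\]
This is a polynomial family of linear maps on a finite dimensional space, and its rank is maximal at $s=0$. So its derivative at $0$ maps $\ker d_0$ into the image of $d_0$. In other words, $[b,H^0(\cE)]\subset\cB+\Lambda$.

The span of the nilpotent elements of $L$ is stable under all these exponentials, and hence is a subalgebra. It contains the forms of $\mathfrak n_\pm$ provided by (\ref{gauge}), so it is all of $L$. We conclude that $H^0(\cE)$ acts by zero on $H^1(\cE)$.

By Grothendieck's theorem \cite{Gr}, the structure group of $\cV$ reduces to a maximal torus. Thus $\cV\cong\bigoplus_k\g_k\otimes\cO(k)$ for some $\Z$-grading of $\g$. Let $\nu$ be the global section for which $\ad\nu$ equals $k$ on the $k$-th summand. The filtration $\cV_{\ge k}$ by the degrees of the summands is canonical, hence $G$-stable. So the group average $\langle\nu\rangle\in H^0(\cE)$ also acts by $k$ on the $k$-th quotient of this filtration. It is therefore invertible on $\cV/\cV_{\ge-1}$, and on $H^1(\cV)=H^1(\cV/\cV_{\ge-1})$. As it acts by zero on the subspace $H^1(\cE)$, this subspace vanishes.

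\medskip
\emph{Step 2: removal of positive degrees.}
Among all extensions with $H^1(\cE)=0$ choose one of least degree. The Killing form embeds $\cE$ in its dual, so $-1\le d_i\le1$. Suppose that some $d_i$ equals $1$, and take $0\ne e\in H^0(\cE(-1))$. The map $(\ad e)^3:\cE\to\cE(-3)$ vanishes for degree reasons, so $e$ is nilpotent. By the Jacobson--Morozov theorem, the equation $(\ad e)^2f=-2e$ has a solution $f\in L$.

The summands of $\cE(1)$ have degrees $\ge0$, and those of $\cE(-1)$ have degrees $\le0$. Hence $(\ad e)^2:\cE(1)\to\cE(-1)$ is given by a constant matrix between the summands of degree zero. Our equation is thus a linear system with constant coefficients, and it has a solution $f\in H^0(\cE(1))$. Put $h=[e,f]\in H^0(\cE)$. Then $[h,e]=2e$ and $h\in[e,L]$. By Morozov's lemma \cite[Ch.~III, \S11]{J}, $e$ and $h$ belong to an $sl(2)$-triple in $L$.

It follows that $\cE=\bigoplus_{j\in\Z}\cE_j$, where $\ad h=j$ on $\cE_j$. For $j\ge1$ the map $(\ad e)^j:\cE_{-j}(j)\to\cE_j$ is generically an isomorphism, and its source is generated by global sections. So $\cE_j$ has no summand of negative degree. Consequently
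\[
\bigoplus_{j\le0}\cE_j\ \oplus\ \bigoplus_{j>0}\cE_j(-1)
\]
is an extension with $H^1=0$. Its degree is smaller, because $\cE_2\neq0$. This contradiction shows that all $d_i\in\{-1,0\}$. \qed

\subsection{Sharpness and factorisation}

Let the reduction group be constant, and let $\cA_i=\cA_G(G(\gamma_i))$ be the subalgebra with poles on the $i$-th orbit only. Partial fractions and the group average give
\begin{equation}\label{sum}
\cA=\cA_1+\cA_2,\qquad\cA_1\cap\cA_2=\g^G.
\end{equation}
Equivalently, the standard extension $\cE=(J_*(\g\otimes\cO))^G$ has $H^1=0$ and $H^0=\g^G$. If $\g^G=0$, then all $d_i$ equal $-1$, the width is one and $\cA=\cA_1\oplus\cA_2$. Even when $\g^G\neq0$, each example in \cite{LM} has a subalgebra of finite codimension that splits into subalgebras of $\cA_1$ and $\cA_2$. We show that this is not a general property.

Let $G$ be the icosahedral group and let $U=\C^2$ be the natural representation of its double cover. Take $\g=sp(W)$, where $W$ is the orthogonal sum $U\oplus U\oplus S^3U$ of symplectic spaces. Then $n=36$. The representations $U$ and $S^3U$ are irreducible, so $\g^G=so(2,\C)=\C h$, where $h$ acts only on $U\oplus U$.

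\begin{theorem}\label{sharp}
For this reduction group:
\begin{enumerate}
\item whatever the two orbits, no subalgebra $\hat\cA$ of finite codimension in $\cA$ is a vector space direct sum $\hat\cA_1\oplus\hat\cA_2$ of subalgebras $\hat\cA_i\subset\cA_i$;
\item if both orbits are generic, $\cA$ has no periodic quasigraded structure of width less than two.
\end{enumerate}
\end{theorem}

\pf 1. First we show that a subalgebra $\hat\cB$ of finite codimension in an automorphic Lie algebra $\cB$ contains $f\cB$ for some automorphic function $f\neq0$. The kernel $\cN$ of the action of $\hat\cB$ on $\cB/\hat\cB$ has finite codimension, so it spans $L$ over $K$. Since $f[a,b]=[a,fb]$, the span of $[\cN,\cB]$ is a module over the automorphic functions. It has full rank and lies in $\hat\cB$, as required.

Next, for every $x\in\cp$ the element $h$ lies in a simple subalgebra $\mathfrak s_x\subset\g^{\theta_x}$ of rank at least two. If $m_x=1$, take $\mathfrak s_x=\g$. If $m_x\in\{2,3,5\}$, put $\zeta=e^{\pi i/m_x}$. A lift of $g_x$ has eigenvalues $\zeta^{\pm1}$ on $U$ and $\zeta^{\pm1},\zeta^{\pm3}$ on $S^3U$. Its eigenspaces $W_\zeta$ and $W_{\zeta^{-1}}$ are isotropic, dual to each other, and of dimension $3$ or $4$. The element $h$ is traceless on $W_\zeta$ and vanishes on all eigenspaces other than these two. So we can take $\mathfrak s_x=sl(W_\zeta)$.

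Now let $\hat\cB$ be a subalgebra of codimension at most one in $\cA_i$. It contains some ideal $f\cA_i$. The quotient $\cA_i/f\cA_i$ is a direct sum of quotients of the algebras $L^+(\theta_x)$, and each component of $h$ lies in the image of the corresponding $\mathfrak s_x$. A simple Lie algebra of rank at least two has no subalgebra of codimension one. Hence all these images lie in $\hat\cB/f\cA_i$, and $h\in\hat\cB$.

Suppose that $\hat\cA=\hat\cA_1\oplus\hat\cA_2$. Let $c$ be the codimension of $\hat\cA$ in $\cA$, and let $c_i$ be that of $\hat\cA_i$ in $\cA_i$. By (\ref{sum}), $c_1+c_2=c+1$. Choose $f\neq 0$ with $f\cA\subset\hat\cA$. We have $\cA=R\cA_i$, and both $\C[J]$ and $\C[J^{-1}]$ map onto $R/fR$. So $\cA_i$ maps onto $\cA/\hat\cA$, which gives $c_i\ge c$. It follows that $c_1,c_2\le1$. But then $h\in\hat\cA_1\cap\hat\cA_2$, a contradiction.

\medskip
2. A structure of width at most one defines an extension $\cF\cong\cO(-1)^n$, generated by $V$ over $\C$ and by $J^{-1}V$ at $\infty$. The determinant of its Killing form is a section of $(\det\cF)^{-2}$, and so has $2n$ zeros. The standard extension $\cE$ has degree $1-n$ by Riemann--Roch, and its determinant has $2n-2$ zeros. These all lie in $\C^*$, since the orbits are generic, and there $\cE=\cF$. So at one of the points $0,\infty$ the determinant for $\cF$ vanishes to order one or two.

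Let $\mathfrak f$ be the fibre of $\cF$ at this point. The kernel of its Killing form has dimension one or two, and contains the nilradical $\mathfrak m$. The centraliser of $\mathfrak m$ in the radical of $\mathfrak f$ lies in $\mathfrak m$. Hence the radical has dimension $d$ with $1\le d\le2+2^2=6$.

By Whitehead's second lemma, a Levi subalgebra of $\mathfrak f$ lifts, order by order, to the completed stalk of $\cF$. Thus $sp(8)$ over $\C((t))$ has a semisimple subalgebra $\mathfrak s$ of codimension $d$. The Killing form is non-degenerate on $\mathfrak s$, and $\mathfrak s$ acts on its $d$-dimensional orthogonal complement by skew-symmetric operators. The kernel of this action is a proper ideal of $sp(8)$, so it is zero. Therefore $36-d\le d(d-1)/2$, which is false for $d\le6$. \qed

\appendix
\section{Appendix. Local form of the twisted example}

We use the notation of Section \ref{tw}. At $\lambda=1$ or $\lambda=-1$ choose a parameter $w$ in which $\lambda\mapsto\lambda^{-1}$ becomes $w\mapsto-w$. The completed algebra consists of the $a\in sl(3,\C[[w]])$ with
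\[
B(w)a(w)+a^{tr}(-w)B(w)=0 .
\]
Here $B^{tr}(-w)=-B(w)$, and $\det B=\lambda^{-3}-\lambda^3$ has a simple zero at $w=0$. So $B(0)$ is skew-symmetric of rank two.

A change of basis over $\C[[w]]$ acts by $B\mapsto S^{tr}(-w)BS(w)$. We split off a unimodular block of rank two and make it constant, order by order. The remaining entry is $w$ times an even unit, which has an even square root. Thus we may assume that
\[
B=\epsilon\oplus(w),\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Put $w=s^2$, $d(s)=\diag(1,1,s)$ and $a'=d\,a\,d^{-1}$. Then $B=d(is)B_0d(s)$ with $B_0=\epsilon\oplus(-i)$, and the invariance condition becomes
\[
a'(is)=\theta a'(s),\qquad\theta(b)=-(B_0bB_0^{-1})^{tr}.
\]
The automorphism $\theta$ is outer, and $\theta^2$ is conjugation by $\diag(-1,-1,1)$. So $\theta$ has order four.

For an invariant $a'$, the diagonal blocks are even in $s$. The two off-diagonal blocks are odd, and $\theta$ interchanges them. Since $a'_{3j}=sa_{3j}$ and $a'_{j3}=s^{-1}a_{j3}$ for $j=1,2$, it follows that $a$ is regular in $w$ if and only if $a'$ is regular in $s$. Hence the completed algebra is the image of $L^+(\theta)$ under a gauge transformation, with $t=s^4$.

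\end{document}
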